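# Optimal short-time estimates for nonlocal Hörmander operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, and later Hao, Peng and Zhang, constructed fundamental solutions of nonlocal Hörmander operators. They bounded the derivatives by an unspecified negative power of time, assuming that the Lévy measure has a smooth density. We determine the optimal powers and remove the density assumption. We allow all Lie brackets, a diffusion part, and several noises of different orders. We also prove the subelliptic estimate with the optimal gain. The proof does not use Malliavin calculus.

## 1. Introduction

### 1.1 Previous results

Zhang [Z] studied the operator
$$\mathcal L_0f(x)=\mathrm{p.v.}\int_{|z|<\delta}\big(f(x+\sigma(x,z))-f(x)\big)\nu(dz)+b(x)\cdot\nabla f(x)$$
on $\mathbb R^d$ under the following assumptions.

- The coefficients are smooth and bounded with bounded derivatives, $\sigma(x,0)=0$, and $\delta$ is so small that $|\nabla_x\sigma|\le\frac12$.
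- For every $\varepsilon$, $\int_{\varepsilon<|z|<\delta}\sigma(x,z)\nu(dz)=0$.
- The quantity $\varepsilon^{\alpha-2}\int_{|z|\le\varepsilon}|z|^2\nu(dz)$ has a positive limit as $\varepsilon\to0$, and $\nu$ has a smooth positive density with $|\nabla^m\log (d\nu/dz)|\le C_m|z|^{-m}$ near $0$.
- With $A=\nabla_z\sigma(\cdot,0)$, the columns of $A,[b,A],\dots,\mathrm{ad}_b^{j_0-1}A$ span $\mathbb R^d$ uniformly.

Let $\mathscr L$ be bounded on $W^{k,p}$ for all $k\ge0$ and $1<p<\infty$. The main theorem of [Z] gives a fundamental solution $\rho_t(x,y)$ of $\mathcal L_0+\mathscr L$ with
$$\|\nabla_x^k\rho_t(x,\cdot)\|_q\le Ct^{-(k+d)\gamma_*},\qquad 1<q<\infty,\quad 0<t<1. \tag{1.1}$$
The exponent $\gamma_*=\gamma_*(\alpha,j_0,d)$ is not specified, and the proof loses a fixed factor in it with each bracket.

The strongest general extension I know of is due to Hao, Peng and Zhang [HPZ, Theorem 1.2]. They prove (1.1) with all Lie brackets and a diffusion part, for $\nu(dz)=|z|^{-d-\alpha}dz$, again with an unspecified exponent.

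Picard [P] treated singular Lévy measures for nondegenerate equations. Takeuchi [T] and Kunita [K2] proved smoothness under other bracket conditions; see [Z, HPZ] for a comparison. Sharp exponents are known for differential operators [RS, KS], and for nonlocal operators of kinetic or Kolmogorov chain type [A, CZ, HM, HMP].

### 1.2 Setting

We identify vector fields with first order operators and write $[U,V]=U\cdot\nabla V-V\cdot\nabla U$. Let
$$L=b\cdot\nabla+\frac12\sum_{i=1}^nV_i^2+\sum_{j=1}^JL_j,$$
$$L_jf(x)=\int\Big[f(\phi_{j,z}(x))-f(x)-\mathbf 1_{\{\alpha_j\ge1\}}(A_j(x)z)\cdot\nabla f(x)\Big]\nu_j(dz).$$
Either sum may be empty. Here $\alpha_j\in(0,2)$, the measure $\nu_j$ is carried by $\{z\in\mathbb R^{m_j}:0<|z|\le1\}$, and
$$\phi_{j,z}(x)=x+\sigma_j(x,z),\qquad \sigma_j(x,z)=A_j(x)z+|z|^2R_j(x,z),$$
with $R_j$ Borel. Throughout, $z$ ranges over a set of full $\nu_j$-measure.

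**(N) Noise.** There are $c,C>0$ such that, for $0<\lambda\le1$ and $|e|=1$,
$$c\lambda^{2-\alpha_j}\le\int_{|z|\le\lambda}(z\cdot e)^2\nu_j(dz)\le C\lambda^{2-\alpha_j}.$$
If $\alpha_j=1$, we also assume $\sup_{x,\lambda}|A_j(x)\int_{|z|>\lambda}z\,\nu_j(dz)|<\infty$.

**(C) Coefficients.** The functions $\nabla b$, $V_i$, $A_j$ and $R_j(\cdot,z)$ are smooth in $x$. They, and each of their iterated derivatives along $\partial_1,\dots,\partial_d,b\cdot\nabla$, are bounded uniformly in $x$ and $z$. Moreover $\det\nabla\phi_{j,z}\ge c>0$.

For bounded $b$, the first part of (C) is the usual $C_b^\infty$ condition. Condition (C) also allows the kinetic drift $v\cdot\nabla_x$.

The *noise fields* are the $V_i$, with weight $\frac12$, and the columns of the $A_j$, with weight $1/\alpha_j$. The drift $b$ has weight $1$. A *bracket* is an expression
$$B=[Y_1,[Y_2,\dots[Y_{l-1},Y_l]\dots]],\qquad l\ge1,$$
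where $Y_l$ is a noise field and each other $Y_i$ is a noise field or $b$. Its weight $w(B)$ is the sum of the weights of the $Y_i$. By (C), all brackets belong to $C_b^\infty$.

**(H) Hörmander condition.** There are $\gamma,Q,c>0$ such that, for every $x$, some brackets $B_1,\dots,B_d$ satisfy
$$|\det(B_1(x),\dots,B_d(x))|\ge c,\qquad \max_l w(B_l)\le\gamma,\qquad \sum_l w(B_l)\le Q.$$

This is the usual uniform Hörmander condition, with the weights recorded. Note that $\gamma\ge\frac12$.

### 1.3 Results

Let $T_t$ be the Markov semigroup of $L$. For a bounded perturbation $\mathscr L$, the semigroup $P_t$ of $L+\mathscr L$ is determined by
$$P_t=T_t+\int_0^tT_{t-s}\mathscr LP_s\,ds. \tag{1.2}$$

**Theorem 1.** Assume (N), (C) and (H). Let $\mathscr L$ be a linear operator that is bounded on $W^{k,p}$ for all $k\ge0$ and $1<p<\infty$. The following hold for $0<t\le1$ and all integers $k,l\ge0$.

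**(a)** If $1<p<\infty$ and $p\le q\le\infty$, then
$$\|\nabla^kP_tf\|_q\le Ct^{-k\gamma-Q(1/p-1/q)}\|f\|_p .$$

**(b)** The semigroup has a jointly measurable kernel $\rho_t(x,y)$ which, for each $t$ and almost every $y$, is smooth in $x$. It satisfies
$$\sup_x\|\nabla_x^k\rho_t(x,\cdot)\|_q\le Ct^{-k\gamma-Q(1-1/q)},\qquad 1<q<\infty .$$
For $f\in L^p$, $1<p<\infty$, the equation $\partial_tP_tf=(L+\mathscr L)P_tf$ holds pointwise.

**(c)** Suppose that $\mathscr L^*$ is also bounded on all these spaces, for example $\mathscr L=0$. Then $\rho_t$ is smooth in $(x,y)$ and
$$|\nabla_x^k\nabla_y^l\rho_t(x,y)|\le Ct^{-Q-(k+l)\gamma}.$$

**(d)** For Schwartz functions $f$, and for $s\in\mathbb R$, $1<p<\infty$, $1\le q\le\infty$,
$$\|f\|_{B^{s+1/\gamma}_{p,q}}\le C\big(\|Lf\|_{B^s_{p,q}}+\|f\|_{B^s_{p,q}}\big).$$
In particular, $\|f\|_{H^{1/\gamma}}\le C(\|Lf\|_2+\|f\|_2)$.

**Corollary 2.** Under the hypotheses of [Z, Theorem 1.1], for $1<q<\infty$,
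$$\sup_x\|\nabla_x^k\rho_t(x,\cdot)\|_q\le Ct^{-(j_0-1+1/\alpha)\,(k+d(1-1/q))}.$$
For every $d,\alpha,j_0,k,q$, this exponent is the smallest one valid under those hypotheses. In particular, the best value in (1.1) is $\gamma_*=j_0-1+1/\alpha$.

The next result concerns large jumps that need not be invertible. Write $\mathcal C^s=B^s_{\infty,\infty}$ for $s>0$, and let $\mathcal C^0$ be the space of bounded Borel functions.

**Corollary 3.** Assume (N), (C) and (H), and let
$$\mathscr Lf(x)=\int\big(f(x+g(x,z))-f(x)\big)\pi(dz).$$
Suppose that $\int(1+|z|)^\kappa\pi(dz)<\infty$ for some $\kappa>0$, and that $|\nabla_x^kg|\le C_k(1+|z|)$ for $k\ge1$. Then, for all $0<a<\kappa+1/\gamma$ and $\gamma'>\gamma$,
$$\|P_tf\|_{\mathcal C^a}\le Ct^{-\gamma'a}\|f\|_\infty,\qquad 0<t\le1 .$$

**What is new.** The exponents in Theorem 1 are explicit and cannot be improved in general (Section 7). The measures $\nu_j$ need no density, no symmetry and no common order. They may be cylindrical, or purely atomic such as $\sum_{i\ge1}2^{i\alpha}(\delta_{2^{-i}}+\delta_{-2^{-i}})$. Corollary 3 replaces the small unspecified Hölder gain in [Z, Theorem 1.5] and [HPZ, Theorem 1.3] by any number below $1/\gamma$.

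**Scope.** Our hypotheses contain those of [Z] listed above, and those of [HPZ, Theorem 1.2] for smooth bounded coefficients. For unbounded $b$, [HPZ] assume boundedness of the brackets instead of (C), and we do not cover all such cases. We do not claim that the exponents are optimal for each individual operator.

**Method.** Following Hörmander [H], we measure how much a function changes under diffeomorphisms, and we take group commutators. We only need maps that approximate a flow to first order. For the jump fields, such maps come from a greedy choice of jumps. For the drift, they come from one well-chosen sample of the stochastic flow, whose noise we then cancel.

The averaging proof of a Nash inequality and the extrapolation to $L^\infty$ adapt classical arguments [CS, VSC]. The use of interpolation and Duhamel's formula to handle $\mathscr L$ is from [Z].

## 2. Preliminaries

This section does not use (H). Put
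$$\mu_j(\lambda)=\int_{|z|\le\lambda}z\,\nu_j(dz)\ \text{ if }\alpha_j<1,\qquad \mu_j(\lambda)=-\int_{|z|>\lambda}z\,\nu_j(dz)\ \text{ if }\alpha_j\ge1 .$$
If $\alpha_j=1$, replace $\mu_j(\lambda)$ by its projection orthogonal to $\{v:A_j(\cdot)v\equiv0\}$. This does not change $A_j\mu_j(\lambda)$. Condition (N) and dyadic summation give
$$\nu_j(|z|>\lambda)\le C\lambda^{-\alpha_j},\qquad |\mu_j(\lambda)|\le C\lambda^{1-\alpha_j}. \tag{2.1}$$

By Hadamard's theorem, each $\phi_{j,z}$ is a diffeomorphism. Its inverse is $\mathrm{id}-A_jz+O(|z|^2)$ in every $C_b^k$.

Let $X_t(x)$ solve the SDE with generator $L$, driven by independent Brownian motions $W^i$ and Poisson measures $N_j$ of intensity $dt\,\nu_j(dz)$. Thus $T_tf=\mathbb E\,f\circ X_t$. We use the following standard facts about stochastic flows [FK, K1].

- $X_t$ is almost surely a smooth diffeomorphism. Its inverse solves a backward SDE of the same type, with jump maps $\phi_{j,z}^{-1}$.
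- The derivatives of positive order of $X_t^{\pm1}$, and the inverses of their Jacobian matrices, have moments of every order. These moments are bounded uniformly in $x$ and $t\le1$.
- $\mathbb E(1+|X_t(x)|)^{-N}\le C_N(1+|x|)^{-N}$ for $t\le1$.

Consequently, for $f$ in the Schwartz space $\mathcal S$, the map $t\mapsto T_tf$ is smooth with values in $\mathcal S$, and $\partial_tT_tf=LT_tf=T_tLf$.

For $g\in\mathcal S$, changing variables and integrating by parts gives $\int Lg=\int c_Lg$, where
$$c_L=-\operatorname{div}b+\tfrac12\sum_i\operatorname{div}(V_i\operatorname{div}V_i)+\sum_j\int\big(\det\nabla\phi_{j,z}^{-1}-1+\mathbf 1_{\{\alpha_j\ge1\}}\operatorname{div}(A_jz)\big)\nu_j(dz).$$
The function $c_L$ is bounded. By Gronwall's lemma and interpolation,
$$\Big|\int Lg\Big|\le C\|g\|_1,\qquad \|T_t\|_{p\to p}\le e^{Ct}\quad(1\le p\le\infty). \tag{2.2}$$

The chain rule and Hölder's inequality give, for $1<p<\infty$ and $t\le1$,
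$$|\nabla^kT_tf|\le C\sum_{i\le k}\big(T_t|\nabla^if|^p\big)^{1/p}. \tag{2.3}$$
The same inequality holds for the adjoint $T_t^*f=\mathbb E[(f\circ X_t^{-1})\det\nabla X_t^{-1}]$. Hence $T_t$ and $T_t^*$ are strongly continuous semigroups on every $W^{k,p}$, $1<p<\infty$.

## 3. A space-time inequality

Let $\theta_r$ be the flow of $b$, and write $\theta_r^*V=(\nabla\theta_r)^{-1}V\circ\theta_r$.

**Lemma 4.** For $r$ in a bounded interval, $\theta_r^*V_i$ and $\theta_r^*A_j$ are $C_b^\infty$ functions of $(r,y)$. Moreover, in every $C_b^k$ norm in $(r,y)$,
$$\theta_{-r}\circ\phi_{j,z}\circ\theta_r(y)=y+(\theta_r^*A_j)(y)z+O(|z|^2).$$

*Proof.* The $y$-derivatives of $\theta_r$ of positive order are bounded, and $\partial_r(g\circ\theta_r)=(b\cdot\nabla g)\circ\theta_r$. So $g(\theta_ry)$ is $C_b^\infty$ in $(r,y)$ for each function $g$ listed in (C). The equation $\partial_r\nabla\theta_r=(\nabla b\circ\theta_r)\nabla\theta_r$ gives the same for $\nabla\theta_r$ and for its inverse $M(r,y)$. This proves the first claim.

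Put $S(r,y)=\sigma_j(\theta_ry,z)$, which is $O(|z|)$ in every $C_b^k$. The curve $y_u=\theta_{-r}(\theta_ry+uS(r,y))$ solves
$$\partial_uy_u=M(r,y_u)S(r,y),\qquad y_0=y.$$
Differentiating in $(r,y)$ and using Gronwall's lemma gives $y_u-y=O(|z|)$ in every $C_b^k$, for $0\le u\le1$. Substituting this back gives $y_1-y=M(r,y)S(r,y)+O(|z|^2)$. ∎

Fix a $C_b^\infty$ function $r\mapsto\bar r$ with $\bar r=r$ on $[-2,2]$. On $\mathbb R^{1+d}$, with points $\xi=(r,y)$, consider the fields $\theta_{\bar r}^*V_i$ and $\theta_{\bar r}^*A_j$, with zero $r$-component, and the jump maps $(r,y)\mapsto(r,\theta_{-\bar r}\phi_{j,z}\theta_{\bar r}y)$.

**Until the end of Section 5, the symbols $V_i,A_j,\phi_{j,z},\sigma_j,R_j,L_j$ denote these transformed objects.** Let
$$\mathcal K=\partial_r+\frac12\sum_iV_i^2+\sum_jL_j .$$
By Lemma 4, $\mathcal K$ satisfies (N) and (C) on $\mathbb R^{1+d}$, so Section 2 applies to it. Denote its stochastic flow by $\Xi_s$ and its semigroup by $S_s$.

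Brackets are now formed with $\partial_r$ in place of $b$. They lie in $C_b^\infty$ and have zero $r$-component. Since $[\partial_r,\theta_r^*V]=\theta_r^*[b,V]$, their $y$-components satisfy (H), with the same $\gamma$ and $Q$, at all points of $[-1,0]\times\mathbb R^d$.

Write $\|\cdot\|$ for the norm of $L^2(\mathbb R^{1+d})$, and set
$$\Lambda(F)^2=\|F\|\,\|\mathcal KF\|+\|F\|^2,\qquad D_hF(r,y)=F(r,y+h)-F(r,y),\qquad \beta=\frac1{2\gamma}\le1 .$$

**Proposition 5.** Let $F\in\mathcal S(\mathbb R^{1+d})$ be real and supported in $[-1,0]\times\mathbb R^d$. For $h\in\mathbb R^d$ and $0<\tau\le1$,
$$\|D_hF\|\le C|h|^\beta\Lambda(F), \tag{3.1}$$
$$\|F\|\le C\tau^{1/2}\Lambda(F)+C\tau^{-Q/2}\|F\|_{L^2_rL^1_y}. \tag{3.2}$$

The proof occupies the rest of this section and the next two.

**Two energy bounds.** Let $\Gamma(F,G)=\mathcal K(FG)-F\mathcal KG-G\mathcal KF$. Integrating $\Gamma(F,F)$ and using (2.2) gives
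$$\int\Gamma(F,F)=\sum_i\|V_iF\|^2+\sum_j\int\|F\circ\phi_{j,z}-F\|^2\nu_j(dz)\le C\Lambda(F)^2. \tag{3.3}$$
For $s\le1$ we have $\|S_sF-F\|\le Cs\|\mathcal KF\|$. Together with (2.2), this gives
$$\mathbb E\|F\circ\Xi_s-F\|^2=\int S_s(F^2)-\|F\|^2-2\langle S_sF-F,F\rangle\le Cs\Lambda(F)^2. \tag{3.4}$$

**Localization.** Let $\chi_a(y)=\chi(y-a)$, $a\in\mathbb Z^d$, be a smooth nonnegative partition of unity with $\operatorname{supp}\chi\subset[-1,1]^d$. We have
$$\mathcal K(\chi_aF)=\chi_a\mathcal KF+F\mathcal K\chi_a+\Gamma(\chi_a,F),\qquad \Gamma(\chi_a,F)^2\le\Gamma(\chi_a,\chi_a)\Gamma(F,F).$$
The jumps are bounded, so $\sum_a\big(|\mathcal K\chi_a|^2+\Gamma(\chi_a,\chi_a)\big)\le C$. By (3.3),
$$\sum_a\|\mathcal K(\chi_aF)\|^2\le C(\|\mathcal KF\|+\|F\|)^2.$$
Cauchy–Schwarz then gives $\sum_a\Lambda(\chi_aF)^2\le C\Lambda(F)^2$. Also $\sum_a\|\chi_aF\|^2_{L^2L^1}\le\|F\|^2_{L^2L^1}$.

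Inequality (3.1) is trivial for $|h|\ge1$. By bounded overlap, it therefore suffices to prove the proposition for each $\chi_aF$. From now on we assume
$$\operatorname{supp}F\subset K=[-1,0]\times(a+[-1,1]^d),\qquad \Lambda(F)=1 .$$
In particular $\|F\|\le1$. All constants and smallness thresholds below are independent of $F$ and $a$.

## 4. Diffeomorphisms that almost preserve $F$

For a $C^1$ diffeomorphism $\psi$ of $\mathbb R^{1+d}$, define its *cost*
$$\ell(\psi)=\big\||\det\nabla\psi|^{1/2}F\circ\psi-F\big\|.$$
The operator $F\mapsto|\det\nabla\psi|^{1/2}F\circ\psi$ is unitary. Hence
$$\ell(\psi^{-1})=\ell(\psi),\qquad \ell(\psi\circ\varphi)\le\ell(\psi)+\ell(\varphi).$$
Any map $\psi$ with $\|\psi-\mathrm{id}\|_{C^1}$ small is a diffeomorphism, and
$$\big|\ell(\psi)-\|F\circ\psi-F\|\big|\le C\|\psi-\mathrm{id}\|_{C^1}. \tag{4.1}$$

We write $O_k(\delta)$ for a map $\mathbb R^{1+d}\to\{0\}\times\mathbb R^d$ with $C_b^k$ norm at most $C\delta$. In particular, these errors have zero $r$-component.

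**Definition.** Let $Y$ be a $C_b^\infty$ vector field with constant $r$-component. We call $Y$ *$w$-admissible* if there is $\varepsilon>0$ with the following property. For every $k\ge1$ and all sufficiently small $h\in\mathbb R$, there is a map
$$\psi=\mathrm{id}+hY+O_k(|h|^{1+\varepsilon})\qquad\text{with}\qquad \ell(\psi)\le C|h|^{1/(2w)}.$$
The map may depend on $F$ and $k$. The constants and the threshold for $h$ may depend on $k$.

We shall prove that every bracket $B$ is $w(B)$-admissible.

### 4.1 Products and commutators

For $\|u\|_{C^k}\le1$, Taylor's formula and the chain rule give
$$\begin{aligned}\|g\circ(\mathrm{id}+u)-g\|_{C^k}&\le C\|g\|_{C^{k+1}}\|u\|_{C^k},\\ \|g\circ(\mathrm{id}+u)-g-u\cdot\nabla g\|_{C^k}&\le C\|g\|_{C^{k+2}}\|u\|_{C^k}^2.\end{aligned} \tag{4.2}$$

Let $\psi_i=\mathrm{id}+u_i$, where each $u_i$ has constant $r$-component and $\delta=\sum_{i\le N}\|u_i\|_{C^{k+1}}$ is small. Then, uniformly in $N$,
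$$\psi_N\circ\dots\circ\psi_1=\mathrm{id}+\sum_iu_i+O_k(\delta^2),\qquad \psi_i^{-1}=\mathrm{id}-u_i+O_k(\|u_i\|_{C^{k+1}}^2). \tag{4.3}$$
Indeed, the partial products satisfy $\Psi_i-\Psi_{i-1}=u_i\circ\Psi_{i-1}$. Induction with (4.2) gives $\|\Psi_i-\mathrm{id}\|_{C^k}\le2\delta$, and summing gives the first formula. The second follows from $\psi_i^{-1}-\mathrm{id}=-u_i\circ\psi_i^{-1}$.

**Lemma 6.** If $Y$ is $w$-admissible and $Y'$ is $w'$-admissible, then $[Y,Y']$ is $(w+w')$-admissible.

*Proof.* Write $h=h_1h_2$ with $|h_1|=|h|^{w/(w+w')}$ and $|h_2|=|h|^{w'/(w+w')}$. Choose $\psi=\mathrm{id}+u$ and $\varphi=\mathrm{id}+v$ with
$$u=h_1Y+O_{k+2}(|h_1|^{1+\varepsilon}),\qquad v=h_2Y'+O_{k+2}(|h_2|^{1+\varepsilon}),$$
each of cost at most $C|h|^{1/(2(w+w'))}$. We may assume $\varepsilon\le1$. By (4.2),
$$\varphi\circ\psi-\psi\circ\varphi=(v\circ\psi-v)-(u\circ\varphi-u)=h[Y,Y']+O_k\big(|h|(|h_1|^\varepsilon+|h_2|^\varepsilon)\big).$$
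Compose on the right with $(\psi\circ\varphi)^{-1}$, which is within $C(|h_1|+|h_2|)$ of the identity in $C^k$. This gives
$$\varphi\circ\psi\circ\varphi^{-1}\circ\psi^{-1}=\mathrm{id}+h[Y,Y']+O_k(|h|^{1+\varepsilon'}),\qquad \varepsilon'=\frac{\varepsilon\min(w,w')}{w+w'}.$$
The cost of this map is at most $2\ell(\psi)+2\ell(\varphi)$. ∎

### 4.2 The noise fields

Let $U=\sum_iv_iV_i$ with $v$ small, and let $e^U$ be its time-one flow. Integrating along the flow gives $\|F\circ e^U-F\|\le C\|UF\|$. By (3.3) and (4.1),
$$e^U=\mathrm{id}+U+\tfrac12U\cdot\nabla U+O_k(|v|^3),\qquad \ell(e^U)\le C|v|. \tag{4.4}$$
Thus each $V_i$ is $\frac12$-admissible.

**Lemma 7.** For every $k$ and all small $v\in\mathbb R^{m_j}$, there is a map $\psi=\mathrm{id}+A_jv+O_k(|v|^2)$ with $\ell(\psi)\le C|v|^{\alpha_j/2}$. In particular, the columns of $A_j$ are $1/\alpha_j$-admissible.

*Proof.* Drop the index $j$. Fix a unit vector $e$ and $c_0\in(0,1)$. The set $\{|z\cdot e|<c_0\lambda\}$ contributes at most
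$$\int\min(|z|,c_0\lambda)^2\nu(dz)\le C(c_0\lambda)^{2-\alpha}$$
to the integral in (N). So, for a fixed sufficiently small $c_0$,
$$\nu\{|z|\le\lambda,\ |z\cdot e|\ge c_0\lambda\}\ge c\lambda^{-\alpha}.$$
By (3.3) and (4.1), $\int_{|z|\le\lambda}\ell(\phi_z)^2\nu(dz)\le C$ for small $\lambda$. Hence this set contains a point $z$ with $\ell(\phi_z)\le C\lambda^{\alpha/2}$.

Start from $v_0=v\ne0$. Given $v_i$, choose such a point $z_i$ for $e=v_i/|v_i|$ and $\lambda=c_0|v_i|$. Put $s_i=\operatorname{sign}(z_i\cdot v_i)$ and $v_{i+1}=v_i-s_iz_i$. Then
$$|v_{i+1}|^2\le|v_i|^2-2c_0\lambda|v_i|+\lambda^2=(1-c_0^2)|v_i|^2 .$$
Stop at the first $N$ with $|v_N|\le|v|^2$. The geometric decay gives
$$\sum_{i<N}|z_i|\le C|v|,\qquad \sum_{i<N}\ell(\phi_{z_i})\le C|v|^{\alpha/2}.$$
We have $\phi_{z_i}^{s_i}=\mathrm{id}+s_iAz_i+O_{k+1}(|z_i|^2)$ and $\sum_{i<N}s_iz_i=v-v_N$. By (4.3), the composition of these maps has the required properties. ∎

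### 4.3 The drift

**Lemma 8.** The field $\partial_r$ is $1$-admissible.

*Proof.* By taking inverses, it suffices to treat small $h=s>0$. Put $\lambda_j=s^{1/\alpha_j}$, and define $\varepsilon\in(0,\frac12]$ by
$$\tfrac12+\varepsilon=\min(1,1/\alpha_1,\dots,1/\alpha_J).$$
Then $\lambda_j\le s^{1/2+\varepsilon}$.

Let $\Omega_0$ be the event that no $N_j$ has a point with $|z|>\lambda_j$ during $[0,s]$. By (2.1), $\mathbb P(\Omega_0)\ge c_1>0$, with $c_1$ independent of $s$. On $\Omega_0$, the flow $\Xi$ solves the Itô equation with diffusion fields $V_i$, compensated jumps $|z|\le\lambda_j$, and drift
$$G=\partial_r+\frac12\sum_iV_i\cdot\nabla V_i+\sum_j\Big(A_j\mu_j(\lambda_j)+\int_{|z|\le\lambda_j}|z|^2R_j(\cdot,z)\nu_j(dz)\Big).$$
By (N) and (2.1), for every $l$,
$$s|\mu_j(\lambda_j)|\le C\lambda_j,\qquad s\int_{|z|\le\lambda_j}|z|^2\nu_j(dz)\le C\lambda_j^2,\qquad s\|G\|_{C^l}\le C_ls^{1/2+\varepsilon}. \tag{4.5}$$

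*Step 1: expansion of the flow near $K$.* Let $\mathcal O$ be a ball of fixed radius containing the $2$-neighbourhood of $K$. Let $\mathcal H=H^l(\mathcal O;\mathbb R^{1+d})$, where $l>k+1+(d+1)/2$ is an integer. Then $\mathcal H\subset C^{k+1}(\overline{\mathcal O})$.

Fix $\zeta\in C_c^\infty(\mathbb R)$ equal to $1$ on $[0,1]$. For a $C_b^\infty$ vector field $g$, define
$$\mathbf N_g(u)=\zeta(\|u\|_{\mathcal H}^2)\,g\circ(\mathrm{id}+u),\qquad u\in\mathcal H.$$
We use the standard composition estimate in the algebra $H^l(\mathcal O)$, together with Taylor's formula. They show that $\mathbf N_g:\mathcal H\to\mathcal H$ is bounded and Lipschitz, and that
$$\|\mathbf N_g(u)-g-u\cdot\nabla g\|_{\mathcal H}\le C_g\|u\|_{\mathcal H}^2 .$$
The bound, the Lipschitz constant and $C_g$ are all at most $C\|g\|_{C^{l+2}}$.

Write $\tilde N_j$ for the compensated measures. Let $Y$ solve the following equation in $\mathcal H$, with $Y_0=0$:
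$$dY_t=\mathbf N_G(Y_t)dt+\sum_i\mathbf N_{V_i}(Y_t)dW^i_t+\sum_j\int_{|z|\le\lambda_j}\mathbf N_{\sigma_j(\cdot,z)}(Y_{t-})\tilde N_j(dt,dz).$$
In this step, $O(\cdot)$ refers to the norm of $L^2(\Omega;\mathcal H)$. Put $U_t=\sum_iW_t^iV_i$. Itô's isometry, Doob's inequality and (4.5) give successively, for $t\le s$,
$$\mathbb E\sup_{t\le s}\|Y_t\|_{\mathcal H}^2\le Cs,\qquad Y_t=U_t+O(s^{1/2+\varepsilon}).$$
Comparing $\mathbf N_{V_i}(Y_t)$ with $\mathbf N_{V_i}(U_t)$ then gives
$$\mathbf N_{V_i}(Y_t)=V_i+U_t\cdot\nabla V_i+O(s^{1/2+\varepsilon}).$$

We insert these estimates into the three terms of the equation over $[0,s]$.

- The drift integral is $sG+O(s^{1+\varepsilon})$. The terms of $sG$ containing $R_j$ are $O(s^{1+2\varepsilon})$.
- The Brownian integral is $U_s+\sum_i\int_0^sU_t\cdot\nabla V_i\,dW_t^i+O(s^{1+\varepsilon})$.
- In the jump integral, we replace the integrand by $A_jz$. The error has second moment at most $C\lambda_j^2(s+\lambda_j^2)\le Cs^{2+2\varepsilon}$.

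Using Itô's formula for $W^iW^{i'}$, we obtain
$$Y_s=U_s+\tfrac12U_s\cdot\nabla U_s+E+O(s^{1+\varepsilon}), \tag{4.6}$$
where
$$E=s\,\partial_r+\sum_jA_jZ_j+\sum_{i<i'}a_{ii'}[V_i,V_{i'}],$$
$$Z_j=s\mu_j(\lambda_j)+\int_0^s\!\!\int_{|z|\le\lambda_j}z\,\tilde N_j(dt,dz),\qquad a_{ii'}=\frac12\int_0^s(W^idW^{i'}-W^{i'}dW^i).$$
Here $\mathbb E|Z_j|^2\le C\lambda_j^2$ and $\mathbb E\,a_{ii'}^2\le Cs^2$.

*Step 2: choice of a sample.* Let $\Omega_1=\Omega_0\cap\{\sup_{t\le s}\|Y_t\|_{\mathcal H}<1\}$. For small $s$, $\mathbb P(\Omega_1)\ge c_1/2$.

Point evaluations are continuous on $\mathcal H$. So pathwise uniqueness gives, for each $\xi\in\mathcal O$, that $\xi+Y_s(\xi)=\Xi_s(\xi)$ almost surely on $\Omega_1$. In particular, the $r$-component of $Y_s$ is identically $s$, almost surely on $\Omega_1$. By Fubini's theorem and (3.4),
$$\mathbb E\Big[\mathbf 1_{\Omega_1}\|F\circ(\mathrm{id}+Y_s)-F\|_{L^2(\mathcal O)}^2\Big]\le Cs .$$

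By Chebyshev's inequality, with $C$ large, we can fix a sample in $\Omega_1$ such that
$$|W_s|\le Cs^{1/2},\qquad |Z_j|\le C\lambda_j,\qquad |a_{ii'}|\le Cs,\qquad \|F\circ(\mathrm{id}+Y_s)-F\|_{L^2(\mathcal O)}\le Cs^{1/2},$$
and such that the remainder in (4.6) has zero $r$-component and $\mathcal H$-norm at most $Cs^{1+\varepsilon}$. Write $U=U_s$. By (4.4), on $\mathcal O$,
$$\mathrm{id}+Y_s=e^U+E+E',\qquad \|E'\|_{C^{k+1}(\mathcal O)}\le Cs^{1+\varepsilon},$$
and $E'$ has zero $r$-component.

Take $\eta\in C_c^\infty(\mathcal O)$ equal to $1$ on the $1$-neighbourhood of $K$. Define $\psi=e^U+E+\eta E'$ on all of $\mathbb R^{1+d}$. Then $\|\psi-\mathrm{id}\|_{C^1}\le Cs^{1/2}$. On that neighbourhood, $\psi=\mathrm{id}+Y_s$. Outside it, both $F$ and $F\circ\psi$ vanish. By (4.1), $\ell(\psi)\le Cs^{1/2}$.

*Step 3: cancelling the noise.* In every $C^l$ norm, $E$ has size $O(s^{1/2+\varepsilon})$ and $U$ has size $O(s^{1/2})$. Hence, by (4.2) and (4.4),
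$$\psi\circ e^{-U}=\mathrm{id}+E+O_{k+1}(s^{1+\varepsilon}),\qquad \ell(\psi\circ e^{-U})\le Cs^{1/2}.$$

Lemma 7 supplies maps $\mathrm{id}-A_jZ_j+O_{k+1}(\lambda_j^2)$ of cost at most $C\lambda_j^{\alpha_j/2}=Cs^{1/2}$. By Lemma 6, $[V_i,V_{i'}]$ is $1$-admissible. This supplies maps $\mathrm{id}-a_{ii'}[V_i,V_{i'}]+O_{k+1}(s^{1+\varepsilon'})$ of cost at most $Cs^{1/2}$.

Compose all these maps with $\psi\circ e^{-U}$, and apply (4.3) with $\delta\le Cs^{1/2+\varepsilon}$. The result is
$$\mathrm{id}+s\,\partial_r+O_k(s^{1+\min(\varepsilon,\varepsilon')}),$$
and its cost is at most $Cs^{1/2}$. ∎

## 5. Proof of Proposition 5

By (4.4) and Lemmas 6–8, every bracket $B$ is $w(B)$-admissible.

For $\frac12\le w\le\gamma$, let $\mathbf B_w(\xi)$ be the matrix whose columns are the finitely many brackets of weight at most $w$. Composing the corresponding maps and using (4.3), we find $\varepsilon>0$ with the following property. For all small $\lambda$ and every coefficient vector $h$ with $|h|\le\lambda$, there is a map
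$$\psi=\mathrm{id}+\mathbf B_wh+O_1(\lambda^{1+\varepsilon})\qquad\text{with}\qquad \ell(\psi)\le C\lambda^{1/(2w)}. \tag{5.1}$$
These maps preserve each slice $\{r=\text{const}\}$. By (4.1), they also satisfy $\|F\circ\psi-F\|\le C\lambda^{1/(2w)}$.

**Proof of (3.1).** Let $M=\sup_{y\ne0}|y|^{-\beta}\|D_yF\|$. It is finite because $F$ is smooth and $\beta\le1$. Mollifying in $y$ at scale $\delta$ gives
$$F=F_0+F_1,\qquad \|F_0\|+\delta\|\nabla_yF_1\|\le CM\delta^\beta. \tag{5.2}$$

Take $w=\gamma$ in (5.1), and put $\psi'=\mathrm{id}+\mathbf B_\gamma h$ and $\delta=\lambda^{1+\varepsilon}$. All convex combinations of $\psi$ and $\psi'$ preserve slices and are $C^1$-close to the identity. Integrating $\nabla_yF_1$ along the segments from $\psi'$ to $\psi$ therefore gives
$$\|F\circ\psi-F\circ\psi'\|\le C\|F_0\|+C\delta\|\nabla_yF_1\|\le CM\delta^\beta .$$
Thus
$$\|F\circ(\mathrm{id}+\mathbf B_\gamma h)-F\|\le C\lambda^\beta(1+M\lambda^{\beta\varepsilon}),\qquad |h|\le\lambda. \tag{5.3}$$

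For $r\in[-1,0]$, the $d$ singular values of $\mathbf B_\gamma(r,y)$ are bounded above and below, by (H). Hence this matrix maps the uniform probability measure on $\{|h|\le\lambda\}$ to a measure with density at least $c\lambda^{-d}$ on the ball of radius $2c\lambda$. On all other slices $F$ vanishes. Averaging the square of (5.3) over $h$ gives
$$\lambda^{-d}\int_{|y|\le2c\lambda}\|D_yF\|^2dy\le C\lambda^{2\beta}(1+M\lambda^{\beta\varepsilon})^2 .$$

Let $|y_0|=c\lambda$. Average the inequality $\|D_{y_0}F\|\le\|D_yF\|+\|D_{y_0-y}F\|$ over $|y|\le c\lambda$. We get
$$|y_0|^{-\beta}\|D_{y_0}F\|\le C+CM\lambda^{\beta\varepsilon}\le C+M/2$$
for $\lambda\le\lambda_*$, where $\lambda_*$ is a small constant. For $|y_0|>c\lambda_*$, the left side is at most $2(c\lambda_*)^{-\beta}$. So $M\le C+M/2$, which proves (3.1).

**Proof of (3.2).** Since $\|F\|\le1$, we may assume that $\tau$ is small. Choose $e_0<\dots<e_I=\gamma$ such that

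- $e_0$ is the smallest bracket weight;
- every bracket weight at most $\gamma$ occurs in the list;
- $e_{i+1}\le(1+\varepsilon)e_i$.

Put $\lambda_i=\tau^{e_i}$. We define independent random maps $\Psi_0,\dots,\Psi_I$.

For $i<I$, let $h_i$ have independent coordinates, uniform in $[-\lambda_i,\lambda_i]$, one for each column of $\mathbf B_{e_i}$. Round $h_i$ to the lattice of mesh $\lambda_{i+1}$. Let $\Psi_i$ be a map given by (5.1) for the rounded vector, with $w=e_i$ and $\lambda=C\lambda_i$. It takes finitely many values, so it is measurable. Since $\lambda_i^{1+\varepsilon}\le\lambda_{i+1}$,
$$\Psi_i=\mathrm{id}+\mathbf B_{e_i}h_i+O_1(\lambda_{i+1}),\qquad \ell(\Psi_i)\le C\tau^{1/2}.$$

Let $\Psi_I$ be translation in $y$ by a uniform vector in $[-\lambda_I,\lambda_I]^d$. By (3.1), $\ell(\Psi_I)\le C\tau^{1/2}$.

Put $\Psi=\Psi_I\circ\dots\circ\Psi_0$ and $\Pi F=\mathbb E\,F\circ\Psi$. We have $\|\Psi-\mathrm{id}\|_{C^1}\le C\lambda_0\le C\tau^{1/2}$. Hence
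$$\|\Pi F-F\|\le C\tau^{1/2},\qquad \|\Pi F(r,\cdot)\|_1\le C\|F(r,\cdot)\|_1. \tag{5.4}$$

Fix two points $\xi_0,\xi'$ in the same slice, with $r\in[-1,0]$, and put $\xi_{i+1}=\Psi_i(\xi_i)$. Because of the last translation, $\Psi(\xi_0)$ has a density on this slice. Its value at $\xi'$ is at most
$$C\lambda_I^{-d}\,\mathbb P(|\xi_I-\xi'|\le C\lambda_I).$$
Since $|\xi_{i+1}-\xi_i|\le C\lambda_i$, this event forces $|\xi_{i+1}-\xi'|\le C\lambda_{i+1}$ for every $i<I$.

Let $B_1,\dots,B_d$ be the brackets given by (H) at $\xi_0$. Let $n_i$ be the number of them with weight at most $e_i$. For small $\tau$ they remain uniformly linearly independent at $\xi_i$, because $|\xi_i-\xi_0|\le C\lambda_0$.

Condition on $h_0,\dots,h_{i-1}$, and on all coordinates of $h_i$ except the $n_i$ that belong to these brackets. The inequality $|\xi_{i+1}-\xi'|\le C\lambda_{i+1}$ then confines the remaining coordinates to a set of diameter $C\lambda_{i+1}$. Its conditional probability is at most $C(\lambda_{i+1}/\lambda_i)^{n_i}$. Moreover,
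$$\sum_{i<I}n_i(e_{i+1}-e_i)=\sum_{l=1}^d(\gamma-w(B_l))\ge d\gamma-Q .$$
So the density is at most $C\tau^{-d\gamma}\tau^{d\gamma-Q}=C\tau^{-Q}$. Therefore $\|\Pi F(r,\cdot)\|_\infty\le C\tau^{-Q}\|F(r,\cdot)\|_1$.

With the second bound in (5.4), this gives $\|\Pi F\|\le C\tau^{-Q/2}\|F\|_{L^2_rL^1_y}$. The first bound in (5.4) now yields (3.2). ∎

## 6. Proof of Theorem 1

### Step 1: a first gain of regularity

Let $f\in\mathcal S(\mathbb R^d)$ be real and let $0<t\le1$. Fix $\chi\in C_c^\infty(0,1)$ equal to $1$ on $[\frac14,\frac34]$. Set
$$u(r,y)=(T_{-r}f)(\theta_ry),\qquad F(r,y)=\chi(-r/t)\,u(r,y).$$
For $-1<r<0$ we have $\partial_ru=-\big((L-b\cdot\nabla)T_{-r}f\big)\circ\theta_r$, that is, $\mathcal Ku=0$. Hence $\mathcal KF=-t^{-1}\chi'(-r/t)u$. By (2.2),
$$\Lambda(F)\le C\|f\|_2,\qquad \|F\|_{L^2_rL^1_y}\le Ct^{1/2}\|f\|_1,\qquad t^{1/2}\|T_tf\|_2\le C\|F\|. \tag{6.1}$$

Let $0<\delta\le1$. By (3.1) and mollification as in (5.2), we can write $F=F_0+F_1$ with
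$$\|F_0\|+\delta\|F_1\|_{L^2_rH^1_y}\le C\delta^\beta\|f\|_2.$$
Choose a slice $r=-s$, with $s\in[t/4,3t/4]$, on which the corresponding norms are at most $Ct^{-1/2}\delta^\beta\|f\|_2$. Compose with $\theta_s$ and apply $T_{t-s}$. Both operations are bounded on $L^2$ and on $H^1$. We obtain
$$T_tf=g_0+g_1,\qquad \|g_0\|_2+\delta\|g_1\|_{H^1}\le Ct^{-1/2}\delta^\beta\|f\|_2 .$$

Let $(\Delta_j)_{j\ge0}$ be inhomogeneous Littlewood–Paley multipliers with $\sum_j\Delta_j^2=\mathrm{Id}$. Taking $\delta=2^{-j}$ gives
$$\|\Delta_jT_t\|_{2\to2}\le C(2^jt^\gamma)^{-\beta}. \tag{6.2}$$

### Step 2: all derivatives

Fix $1<p<\infty$ and put $a_{jl}(t)=\|\Delta_jT_t\Delta_l\|_{p\to p}$. We claim that, for all $N,\vartheta>0$,
$$a_{jl}(t)\le C_{N,\vartheta}\,2^{-N|j-l|}(1+2^jt^\gamma)^{-\vartheta}. \tag{6.3}$$

The boundedness of $T_t$ on $W^{N,p}$ and of $T_t^*$ on $W^{N,p'}$ gives (6.3) with $\vartheta=0$. Riesz–Thorin interpolation between (6.2) and (2.2) gives it with $N=0$ and some $\vartheta>0$. Taking geometric means gives it for one $\vartheta>0$ and all $N$. Finally,
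$$a_{jl}(t)\le\sum_ia_{ji}(t/2)\,a_{il}(t/2),\qquad 1+2^jt^\gamma\le2^{|i-j|}(1+2^it^\gamma).$$
So if (6.3) holds for $\vartheta$ and all $N$, it holds for $2\vartheta$ and all $N$. This proves the claim.

Let $H^{s,p}$ be the Bessel potential spaces. We have the embeddings $B^s_{p,1}\subset H^{s,p}\subset B^s_{p,\infty}$; see [Tr] for these and for the interpolation facts used below. For $\vartheta>a>0$,
$$\sum_j2^{ja}(1+2^jt^\gamma)^{-\vartheta}\le Ct^{-\gamma a}.$$
Hence (6.3) gives
$$\|T_t\|_{H^{s,p}\to H^{s+a,p}}\le Ct^{-\gamma a},\qquad s\in\mathbb R,\ a>0. \tag{6.4}$$

### Step 3: gain of integrability

Apply (3.2) with $\tau=\eta t$, where $0<\eta\le1$, and use (6.1):
$$\|T_tf\|_2\le C\eta^{1/2}\|f\|_2+C(\eta t)^{-Q/2}\|f\|_1 .$$
Replace $(t,f)$ by $(t/2,T_{t/2}f)$. The finite number $m=\sup_{t\le1}t^{Q/2}\|T_tf\|_2$ then satisfies $m\le C\eta^{1/2}m+C_\eta\|f\|_1$. Choosing $\eta$ small gives $\|T_t\|_{1\to2}\le Ct^{-Q/2}$.

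Interpolation with $\|T_t\|_{\infty\to\infty}\le1$ yields $\|T_t\|_{p\to2p}\le(Ct^{-Q/2})^{1/p}$. Use this successively with $p=2^i$ and time $2^{-i-1}t$, for $i=0,1,\dots$. In the limit,
$$\|T_t\|_{1\to\infty}\le C\prod_{i\ge0}\big(C(2^{-i-1}t)^{-Q/2}\big)^{2^{-i}}\le Ct^{-Q}.$$
Hence $\|T_t\|_{1\to q}\le Ct^{-Q(1-1/q)}$ for $1\le q\le\infty$. Apply this with exponent $q/p$ to the functions $|\nabla^if|^p$ in (2.3). We get
$$\|T_t\|_{W^{k,p}\to W^{k,q}}\le Ct^{-Q(1/p-1/q)},\qquad 1<p<\infty,\quad p\le q\le\infty. \tag{6.5}$$

By duality, (6.4) and the $L^1\to L^\infty$ bound also hold for $T_t^*$. Since (2.2) and (2.3) hold for $T_t^*$, so does (6.5).

### Step 4: the four assertions

**(a)** By interpolation, $\mathscr L$ is bounded on $H^{s,p}$ for $s\ge0$. So the iteration series for (1.2) defines consistent strongly continuous semigroups $P_t$ on these spaces.

If $s\ge0$ and $\gamma a<1$, the singularity in (6.4) is integrable. Then (1.2) shows that $P_t$ satisfies (6.4). In the same way, $P_t$ satisfies (6.5) when $Q(1/p-1/q)<1$.

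Writing $P_t=(P_{t/N})^N$ and taking finitely many small steps removes both restrictions, and the exponents add. Assertion (a) follows by factoring $P_t=P_{t/2}P_{t/2}$ through $L^p\to W^{k,p}\to W^{k,q}$.

**(b)** For $f\in L^p$, the map $t\mapsto P_tf$ is continuous on $(0,\infty)$ with values in each $W^{k,p}$, hence in each $C_b^k$. Let $I_i(y)$ be the dyadic cube of side $2^{-i}$ containing $y$. Define
$$\rho_t(x,y)=\lim_{i\to\infty}2^{id}\,P_t\mathbf 1_{I_i(y)}(x)$$
where a finite limit exists, and $\rho_t(x,y)=0$ otherwise. This function is jointly measurable.

Fix $t$, an integer $N$ and a ball $\mathcal O\subset\mathbb R^d$. By (a), $P_t:L^2\to C_b^N$ is bounded, so $P_t:L^2\to H^N(\mathcal O)$ is Hilbert–Schmidt. It therefore has a kernel in $L^2(\mathbb R^d_y;H^N(\mathcal O))$. By Lebesgue's differentiation theorem, for almost every $y$ the limit above exists in $H^N(\mathcal O)$ and equals this kernel.

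Thus $\rho_t(\cdot,y)$ is smooth for almost every $y$, and for every $x$ and $f\in L^2$,
$$\nabla^kP_tf(x)=\int\nabla_x^k\rho_t(x,y)f(y)\,dy.$$
The bound in (b) follows by duality from the $L^p\to L^\infty$ case of (a). The representation then extends to $f\in L^p$ by density.

To prove the equation, put $g=P_tf\in\bigcap_kW^{k,p}\subset C_b^\infty$. By Itô's formula, $(T_hg-g)/h\to Lg$ pointwise as $h\downarrow0$. By (1.2), $(P_hg-T_hg)/h\to\mathscr Lg$ in every $W^{k,p}$. So $t\mapsto P_tf(x)$ has right derivative $(L+\mathscr L)P_tf(x)$. This is continuous in $t$, so it is the derivative.

**(c)** The semigroup $P_t^*$ is the perturbation of $T_t^*$ by $\mathscr L^*$. The arguments above give it a kernel $\rho_t^*$ with the bounds in (b). Since all derivatives are bounded, Taylor's formula shows that $x\mapsto\rho_t(x,\cdot)$ and $y\mapsto\rho_t^*(y,\cdot)$ are smooth maps into $L^2$. The semigroup property gives
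$$\rho_t(x,y)=\int\rho_{t/2}(x,v)\,\rho_{t/2}^*(y,v)\,dv .$$
Differentiate, and apply Cauchy–Schwarz and (b) with $q=2$.

**(d)** We have $f=T_1f-\int_0^1T_tLf\,dt$. For $\vartheta\gamma>1$,
$$\int_0^1(1+2^jt^\gamma)^{-\vartheta}dt\le C2^{-j/\gamma}.$$
Therefore (6.3) gives
$$\|\Delta_jf\|_p\le C_N2^{-j/\gamma}\sum_l2^{-N|j-l|}\big(\|\Delta_lLf\|_p+\|\Delta_lf\|_p\big).$$
Take $N>|s|$ and apply Young's inequality for sequences. ∎

## 7. The corollaries and optimality

### Proof of Corollary 2

*Upper bound.* We check that the hypotheses of [Z] imply ours. Condition (C) follows from Taylor's formula in $z$ and from $|\nabla_x\sigma|\le\frac12$.

For $d\ge2$, the bound $|\nabla\log(d\nu/dz)|\le C/|z|$ makes the values of the density uniformly comparable on each small sphere. Zhang's order condition then gives the two-sided bound in (N). For $d=1$ it gives that bound directly.

If $\alpha<1$, then $\mathcal L_0$ is already of the form $L$. If $\alpha\ge1$, the cancellation assumption says that
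$$A\int_{|z|>\lambda}z\,\nu(dz)=-\int_{|z|>\lambda}|z|^2R(\cdot,z)\,\nu(dz).$$
The right side is bounded and converges uniformly as $\lambda\to0$. This gives the last part of (N). The limit equals $Av$ for a constant vector $v$, because such fields form a finite-dimensional space. So $\mathcal L_0$ is of the form $L$ with drift $b'=b+Av$.

In this case the columns of $A$ have weight $1/\alpha\le1$. Hence the columns of $\mathrm{ad}_b^{\,i}A$ are constant linear combinations of brackets formed with $b'$, each of weight at most $i+1/\alpha$.

In both cases (H) holds with $\gamma=j_0-1+1/\alpha$ and $Q=d\gamma$. Theorem 1(b) gives the stated bound.

*Lower bound.* Let $m=j_0-1$ and $\gamma=m+1/\alpha$. For small $\delta$, take
$$b=(1,0,\dots,0),\qquad \sigma(x,z)=(\sin x_1)^mz,\qquad \nu(dz)=\mathbf 1_{\{|z|<\delta\}}|z|^{-d-\alpha}dz,\qquad \mathscr L=0 .$$
The periodic function $\sin^m$ vanishes to order at most $m$, so the hypotheses of [Z] hold.

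With probability at least $c>0$, there is no jump with $|z|>t^{1/\alpha}$ during $[0,t]$. On this event, $X_s(0)-sb=Y_s$, where
$$Y_s=\int_0^s\!\!\int_{|z|\le t^{1/\alpha}}\sin^m(u+Y^1_{u-})\,z\,\tilde N(du,dz).$$
The process $Y$ is independent of the event. For $u\le t$ we have $|\sin^m(u+y)|\le t^m+m|y|$. Hence
$$\mathbb E|Y_s|^2\le Ct^{2/\alpha-1}\int_0^s\big(t^{2m}+\mathbb E|Y_u|^2\big)du,$$
and Gronwall's lemma gives $\mathbb E|Y_t|^2\le Ct^{2\gamma}$.

So there is a ball $D$ of radius $Ct^\gamma$ such that $g=T_t\mathbf 1_D$ satisfies $g(0)\ge c$. By (2.2), $\|g\|_1\le Ct^{d\gamma}$. The Gagliardo–Nirenberg inequality
$$\|g\|_\infty\le C\|g\|_1^{k/(k+d)}\|\nabla^kg\|_\infty^{d/(k+d)}$$
gives $\|\nabla^kg\|_\infty\ge ct^{-k\gamma}$. By Hölder's inequality,
$$\sup_x\|\nabla_x^k\rho_t(x,\cdot)\|_q\ge|D|^{-(1-1/q)}\|\nabla^kg\|_\infty\ge ct^{-\gamma(k+d(1-1/q))}.\qquad∎$$

### An example with $Q<d\gamma$

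For $d\ge2$, consider the Kolmogorov chain
$$\mathcal A=-(-\partial_1^2)^{\alpha/2}+\sum_{i=2}^dx_{i-1}\partial_i,$$
with the large jumps placed in $\mathscr L$. Up to sign, $\partial_i$ is a bracket of weight $w_i=i-1+1/\alpha$. So (H) holds with $\gamma=w_d$ and $Q=\sum_iw_i$.

Let $\Theta_t=\operatorname{diag}(t^{w_i})$. Scaling gives
$$\rho_t(\Theta_tx,\Theta_ty)=t^{-Q}\rho_1(x,y),\qquad \mathcal A(f\circ\Theta_t)=t\,(\mathcal Af)\circ\Theta_t.$$
The kernel depends on $x_d,y_d$ only through $y_d-x_d$, and it is a probability density in $y$. So none of its derivatives in these two variables vanishes identically. The first identity then shows that the exponents in (a), (b) and (c) are attained. The second, with $t\to\infty$, shows that $H^{1/\gamma}$ in (d) cannot be replaced by $H^a$ for any $a>1/\gamma$.

### Proof of Corollary 3

We may assume that $\gamma'$ is so close to $\gamma$ that $a<\kappa+1/\gamma'$.

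By Gronwall's lemma, $\mathbb E|X_t(x')-\theta_tx|\le C$ whenever $|x'-x|\le1$ and $t\le1$. Split $f$ into its parts inside and outside the ball $B(\theta_tx,R)$. Apply Theorem 1(c) for $T_t$ to the first part, and Markov's inequality to the second. For $k$-th differences with $|h|\le1/k$, this gives
$$|D_h^kT_tf(x)|\le C\big(R^d|h|^kt^{-Q-k\gamma}+R^{-1}\big)\|f\|_\infty .$$
Optimize in $R$ and put $N=k/(d+1)$. For $k$ large,
$$\|T_t\|_{\mathcal C^0\to\mathcal C^N}\le Ct^{-(\gamma+Q/k)N}\le Ct^{-\gamma'N}.$$

By (2.3) and interpolation, $T_t$ is bounded on every $\mathcal C^s$, uniformly for $t\le1$. Real interpolation between these two bounds gives
$$\|T_t\|_{\mathcal C^s\to\mathcal C^{s+e}}\le Ct^{-\gamma'e},\qquad s\ge0,\ e>0. \tag{7.1}$$

For non-integer $s$, the chain rule gives
$$\|f\circ(\mathrm{id}+g(\cdot,z))\|_{\mathcal C^s}\le C(1+|z|)^s\|f\|_{\mathcal C^s},$$
as in [Z, Lemma 5.4]. Integrating in $z$, and interpolating for integer $s$, shows that $\mathscr L$ is bounded on $\mathcal C^s$ for $0\le s<\kappa$. By the iteration series for (1.2), so is $P_t$.

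Then (1.2) gives (7.1) for $P_t$ whenever $s<\kappa$ and $\gamma'e<1$. Finitely many such steps lead from $\mathcal C^0$ to $\mathcal C^a$, and their exponents add up to $\gamma'a$. ∎
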